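# An elementary proof of the local Riemann–Roch theorem for determinantal gerbes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapranov and Vasserot identified the determinantal gerbe of a locally free $\mathcal O_S((t))$-module with the transgression of its second Chern character. We prove this for every $\mathbb C$-scheme $S$ and every rank, without the affine Grassmannian or Kac–Moody theory. A central extension of $GL_N((t))$ that splits over the diagonal torus splits on Artinian points by linear algebra. This splitting is algebraic because $A[[s]]\cap C[s]=A[s]$ whenever $A\subset C$.

## 1. Introduction

**Theorem 1.** *Let $S$ be any $\mathbb C$-scheme and $\mathcal E$ a locally free $\mathcal O_S((t))$-module of rank $N$. Then*
$$2[\mathcal Det(\mathcal E)]=\partial(c_1^2-2c_2)(\mathcal E)\qquad\text{in } H^2(S,\mathcal O_S^\times).$$

Here $\partial$ is the Contou-Carrère symbol, and both sides are defined in §2. Inverting 2 gives $[\mathcal Det(\mathcal E)]=\partial(ch_2^{((t))}(\mathcal E))$, which is the main theorem of Kapranov and Vasserot [KV, Theorem 5.3.1]. We use the numbering of the arXiv version of [KV].

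**Previous work.** The proof in [KV] compares two central extensions of $GL_N((t))$. On the torus it uses the commutator formula of Anderson and Pablos Romo [AP]. On $SL_N((t))$ it uses three further facts:

- The affine Grassmannian has Picard group $\mathbb Z$ [Ku, 13.2.19].
- Each nontrivial line bundle on it gives a Kac–Moody extension that remains nontrivial on the loop torus.
- Invertible functions on $SL_N((t))$ are constant. This is checked on points, so it also needs the ind-scheme to be reduced (see [BL]).

The pieces are then glued along a semidirect product.

Gaitsgory [Ga], Tao and Zhao [TZ], and Zhao [Zh] later related $K_2$-extensions of reductive groups to factorization line bundles and loop group extensions. These more general results use the Brylinski–Deligne classification [BD] and the description of line bundles on affine Grassmannians [Fa]. Osipov [Os] proved a rank one theorem that allows changes of the coordinate $t$. Braunling, Groechenig and Wolfson [BGW] describe the determinantal gerbe by a boundary map of $K$-theory spectra. I know of no earlier elementary proof in arbitrary rank.

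**What is new.** The proof in §§3–5 uses none of these results and no lemma of [KV]. Beyond the definitions, it needs only linear algebra over local and Euclidean rings, Nakayama's lemma and primary decomposition. It does not invert 2. The main new step is the passage from Artinian rings to all rings in §5.

The proof is also independent of [KV, Proposition 4.2.1]. That proposition enters the definition of the right-hand side in [KV], and Zhao [Zh, Introduction] observed that it is false as stated. Section 2.4 and the short supplement in §6 show that the right-hand side nevertheless has an unambiguous meaning.

**Borrowed ideas.** The interpretation of the symbol as a determinant in §3 is known [AP, BBE]. Lemma 4 is a form of the classical fact that $K_2$ of a local ring is generated by symbols. Its proof adapts the general position method of [NS, Hu] and Weil's method of extending generically defined homomorphisms. Birkhoff factorization and the contraction of negative loops by rescaling $t$ are standard (see [Fa]). We prove what we need of each.

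## 2. Definitions and the precise statement

Rings are commutative $\mathbb C$-algebras, and cohomology is Zariski cohomology. Put $G(A)=GL_N(A((t)))$, and let $T(A)$ be its diagonal subgroup.

### 2.1. Central extensions and gerbes

A *central extension* $P$ of $G$ by $\mathbb G_m$ assigns an invertible $A$-module $P_g$ to each $g\in G(A)$. It comes with associative isomorphisms $P_g\otimes P_h\to P_{gh}$, and everything is compatible with base change.

A *lift* of $g$ is a generator of $P_g$. The lifts form a group $P(A)$. For local $A$ it is a central extension of $G(A)$ by $A^\times$. A *splitting* is a multiplicative choice of lifts compatible with base change.

By the usual dictionary [BD, §1], isomorphism classes of central extensions form the group $\mathbb H^2(B_\bullet G,\mathcal O^\times)$ under $\otimes$. Pulling $[P]$ back along the transition functions of $\mathcal E$ gives a class $[P](\mathcal E)\in H^2(S,\mathcal O_S^\times)$. Its gerbe is generated by the local frames $\phi$ of $\mathcal E$, with the lifts of $\phi^{-1}\phi'$ as the morphisms $\phi'\to\phi$.

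### 2.2. The determinant

Let $V_+=A[[t]]^N$. A lattice is a submodule of $A((t))^N$ that is locally of the form $gV_+$. For lattices $F_1,F_2$ containing a lattice $F$, put
$$(F_1|F_2)=\det(F_1/F)\otimes\det(F_2/F)^{-1}.$$
The gerbe $\mathcal Det(\mathcal E)$ is generated by the lattices in $\mathcal E$, with the generators of $(F_1|F_2)$ as the morphisms $F_1\to F_2$.

The determinantal extension is $D_g=(gV_+|V_+)$. The product of $u\in D_g$ and $v\in D_h$ is
$$g(v)\otimes u\in(ghV_+|gV_+)\otimes(gV_+|V_+)=D_{gh}.$$
Sending a frame $\phi$ to the lattice $\phi V_+$ shows that $[D](\mathcal E)=[\mathcal Det(\mathcal E)]$.

### 2.3. The symbol

We recall the definition from [CC] and [De, 2.9]. Each $a\in A((t))^\times$ factors uniquely as $a=a_-a_+$, where
$$a_+\in A[[t]]^\times,\qquad a_-=t^n(1+\nu_1t^{-1}+\dots+\nu_rt^{-r}).$$
The $\nu_i$ are nilpotent, and $n=\operatorname{ord}a$ is locally constant on $\operatorname{Spec}A$.

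The symbol $\partial\{a,b\}\in A^\times$ is functorial, bimultiplicative and antisymmetric. It is determined by
$$\partial\{t,t\}=-1,\qquad \partial\{a,c\}=c^{\operatorname{ord}a},\qquad \partial\{a,b\}=\exp\operatorname{Res}\Big(\log b\,\frac{da}{a}\Big),$$
where $c\in A^\times$, and the last formula applies when $\operatorname{ord}b=0$ and $b_+(0)=1$.

This is Deligne's normalization, which [KV] follows. (The factor involving the leading coefficients is misprinted in [KV, (4.3.6)].) It is inverse to the normalization in [OZ, §2].

### 2.4. The Chern character

Let $c_i\in\mathbb H^i(B_\bullet GL_N,\mathcal K_i)$ be the universal Chern classes [Gi]. In [KV, §§5.2–5.3], the right-hand side of Theorem 1 is $[Q](\mathcal E)$. The class $[Q]\in\mathbb H^2(B_\bullet G,\mathcal O^\times)$ is obtained by pulling back $c_1^2-2c_2$ along an evaluation map and applying $\partial$.

By the Whitney formula, $c_1^2-2c_2$ restricts on the diagonal torus to $\sum x_i^2$, where $x_i$ is the class of the $i$-th coordinate character. The cup product $x_i^2$ is represented by the cocycle $(a,b)\mapsto\{a_i,b_i\}$. This gives the only property of $Q$ that we need:

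**(W)** The restriction of $Q$ to $T$ is isomorphic to the extension with cocycle $\omega(a,b)=\prod_i\partial\{a_i,b_i\}$.

The evaluation map is where [KV] uses Proposition 4.2.1. The difficulty is that $A((t))$ need not be local when $A$ is.

For an Artinian local ring $C$ there is no such difficulty. The ring $R=C((t))$ is local, because it is a field modulo a nilpotent ideal. The class $c_1^2-2c_2$ defines a central extension of $GL_N$ by the sheaf $\mathcal K_2$. Its $R$-points form an extension of $G(C)$ by $K_2(R)$, which equals Milnor's $K_2^M(R)$ [vdK]. Pushing out along $\partial$ gives an extension $Q^{\rm art}(C)$ of $G(C)$ by $C^\times$. So a second way to specify $Q$ is:

**(A)** For Artinian local $C$ there are isomorphisms of extensions $Q(C)\cong Q^{\rm art}(C)$, functorial in $C$.

**Theorem 2.** *For a central extension $Q$ of $G$, each of (W) and (A) is equivalent to $Q\cong D^{\otimes2}$.*

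Thus exactly one class agrees with the recipe of [KV] on Artinian points, and it is also the only class obeying the Whitney formula. This defines the right-hand side of Theorem 1, and any construction with either property gives the same class. Theorem 1 follows:
$$[Q](\mathcal E)=2[D](\mathcal E)=2[\mathcal Det(\mathcal E)].$$

The assertion about (W) is what replaces the proof in [KV]. It occupies §§3–5. The assertion about (A) serves only to repair the definition and is proved in §6.

## 3. The torus

**Proposition 3.** *The extension $D^{\otimes2}$ satisfies (W).*

*Proof.* For $a=\operatorname{diag}(a_1,\dots,a_N)$ we have $D_a\cong\bigotimes_iD_{a_i}$. These isomorphisms are canonical and multiplicative up to the signs that come from reordering wedge products. The signs disappear on squaring, so we may take $N=1$. Working locally, we treat orders as constant.

Call a monic polynomial *distinguished* if its other coefficients are nilpotent. Distinguished polynomials form a commutative monoid whose group of fractions is the group of all $a_-$. If $p$ is distinguished of degree $n$, then $p$ divides a power of $t$. Hence $A[[t]]/p=A[t]/p$, with basis $1,\dots,t^{n-1}$. For $u\in A[[t]]^\times$, let $\operatorname{Nm}_p(u)$ be the determinant of multiplication by $u$ on this module.

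With $n=\operatorname{ord}a$ and $m=\operatorname{ord}b$, we have
$$\partial\{a_+,b_+\}=1,\qquad \partial\{a_-,b_-\}=(-1)^{nm},\qquad \partial\{p,u\}=\operatorname{Nm}_p(u).\tag{1}$$
The first two formulas hold because the residues involved vanish. Both sides of the third are multiplicative in $p$. Adjoining the roots of $p$ is a free extension of $A$, so we may take $p=t-\alpha$ with $\alpha$ nilpotent. Then $dp/p=\sum_{i\ge0}\alpha^it^{-i-1}dt$, and both sides equal $u(\alpha)$.

Now choose lifts. For $u\in A[[t]]^\times$ take $\tilde u=1\in D_u=A$. For distinguished $p$ of degree $n$, take $\tilde p\in D_p=\det(A[t]/p)^{-1}$ dual to $1\wedge t\wedge\dots\wedge t^{n-1}$.

Both choices are multiplicative. For the second, if $q$ is distinguished of degree $m$, the basis
$$1,\dots,t^{n-1},\ p,\ tp,\dots,t^{m-1}p$$
of $A[t]/pq$ is unitriangular with respect to the monomial basis. So $p\mapsto\tilde p$ extends to a homomorphism $a_-\mapsto\tilde a_-$.

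The definition of the product in $D$ gives
$$\tilde u\,\tilde p=\operatorname{Nm}_p(u)^{-1}\,\tilde p\,\tilde u=\partial\{u,p\}\,\tilde p\,\tilde u .$$
Hence the lifts $\tilde a=\tilde a_-\tilde a_+$ satisfy $\tilde a\tilde b=\beta(a,b)\,\widetilde{ab}$, where $\beta(a,b)=\partial\{a_+,b_-\}$ is bimultiplicative.

By (1), $\partial\{a,b\}=(-1)^{nm}\beta(a,b)/\beta(b,a)$. Put $\rho(a)=(-1)^{n(n-1)/2}\beta(a,a)$. Then
$$\frac{\beta(a,b)^2}{\partial\{a,b\}}=(-1)^{nm}\beta(a,b)\beta(b,a)=\frac{\rho(ab)}{\rho(a)\rho(b)},$$
which is a coboundary. ∎

## 4. Local rings

Let $e_{ij}(r)$ denote the elementary matrices. Let $d_i(a)$ be the diagonal matrix with the unit $a$ in position $i$ and $1$ elsewhere. Then
$$e_{ij}(r)=[d_i(2),e_{ij}(r)].\tag{2}$$

Write $GE(R)\subset GL_N(R)$ for the subgroup generated by the $e_{ij}(r)$ and the $d_1(a)$. Gaussian elimination shows that $GE(R)=GL_N(R)$ if $R$ is local or Euclidean. It also shows that $GE(R)$ contains every matrix congruent to $1$ modulo a nilpotent ideal. Since the generators lift modulo nilpotent ideals, it follows that $GE(C[x])=GL_N(C[x])$ for every Artinian ring $C$.

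**Lemma 4.** *Let $R$ be a local $\mathbb C$-algebra, and let $\tilde\Gamma$ be a central extension of the abstract group $\Gamma=GL_N(R)$ by a group $Z$. Suppose the preimage of the diagonal subgroup $\Delta$ is commutative. Then every splitting over $d_1(R^\times)$ extends uniquely to $\Gamma$.*

*Proof.* Uniqueness follows from (2) and $\Gamma=GE(R)$.

Tildes denote preimages of subgroups and lifts of elements. A splitting over $H$ is equivalent to a *retraction*, that is, a homomorphism $\tilde H\to Z$ that is the identity on $Z$. We extend the given retraction $\chi$ by induction on $N$. The case $N=1$ is trivial, so let $N\ge2$.

By (2) we have:

(∗) If $H$ is generated by $\Delta$ and some elementary matrices, then a homomorphism $H\to Z$ that is trivial on $\Delta$ is trivial.

This applies to all block diagonal and block triangular subgroups. Let $L_i\cong GL_1(R)\times GL_{N-1}(R)$ be the block diagonal subgroup whose block of size one is in position $i$. Applying (∗) to $g\mapsto[\tilde d_i(a),\tilde g]$ gives:

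(∗∗) The lifts of $d_i(a)$ are central in $\tilde L_i$.

*Step 1: extension to the stabilizer of a line.* By induction, $\chi$ extends over the upper left $GL_{N-1}(R)$. Let $w$ be the matrix of the transposition $(1\,N)$. On the lifts $\tilde d$ of $d_N(a)$, put $\chi(\tilde d)=\chi(\tilde w\tilde d\tilde w^{-1})$. By (∗∗), these definitions combine to a retraction on $\tilde L_N$.

Its restriction to $\tilde\Delta$ is invariant under conjugation by $\tilde w$. On lifts of $d_1(a)$ and $d_N(a)$ this holds by construction. For the other $d_i(a)$ it follows from (∗∗), since $w\in L_i$.

The stabilizer of the last coordinate line is $B=U\rtimes L_N$. Here $U\cong R^{N-1}$, and $d_N(2)$ acts on $U$ by doubling. The commutator pairing $b:U\times U\to Z$ is biadditive and invariant under conjugation. Therefore $b(v,v')=b(2v,2v')=b(v,v')^4$, so $b^3=1$ and $b(v,v')=b(v/3,v')^3=1$.

Thus $\tilde U$ is commutative, and $v\mapsto[\tilde d_N(2),\tilde v]$ is a splitting over $U$. Its image is normalized by $\tilde L_N$, because $d_N(2)$ is central in $L_N$. So $\tilde B\cong U\rtimes\tilde L_N$, and $\chi$ extends to $\tilde B$.

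*Step 2: extension to $\Gamma$.* Let $X=\Gamma/B$ be the set of lines (rank one direct summands) in $R^N$, and let $Y=\tilde\Gamma/\ker\chi$. The fibres $Y_x$ of $Y\to X$ are $Z$-torsors.

Let $k$ be the residue field of $R$. Call a pair or triple of lines *generic* if their reductions in $\mathbb P^{N-1}(k)$ are distinct and, for a triple with $N\ge3$, not collinear. Since $R$ is local, $\Gamma$ is transitive on generic ordered pairs and on generic ordered triples.

The stabilizer of the last and first coordinate lines is $B\cap wBw^{-1}$. Its preimage acts on the two fibres through $\chi(\tilde g)$ and $\chi(\tilde w^{-1}\tilde g\tilde w)$. These agree on $\tilde\Delta$, so they agree everywhere by (∗). Any isomorphism of $Z$-torsors between these two fibres therefore extends to a $\tilde\Gamma$-invariant family of isomorphisms
$$\theta_{xy}:Y_y\to Y_x,\qquad (x,y)\text{ generic}.$$
By transitivity on triples, $\theta_{xy}\theta_{yz}=c\,\theta_{xz}$ with one $c\in Z$ for all generic triples. Replacing $\theta$ by $c^{-1}\theta$ gives
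$$\theta_{xy}\theta_{yz}=\theta_{xz}.\tag{3}$$

Say that something holds for *almost all* $x$ if it holds whenever the reduction of $x$ lies outside some finite union of proper linear subspaces. Such $x$ exist because $k$ is infinite. Consider sections of $Y\to X$ defined for almost all $x$, and identify two if they agree for almost all $x$. The group $\tilde\Gamma$ acts on the resulting classes, and $Z$ acts freely.

For $u\in Y_z$, let $\Phi(u)$ be the class of $x\mapsto\theta_{xz}u$. The map $\Phi$ is $\tilde\Gamma$-equivariant. By (3), $\Phi(\theta_{yz}u)=\Phi(u)$ for generic $(y,z)$. Given two lines, some third line forms a generic pair with each. So the $Z$-torsor $\Phi(Y_z)$ does not depend on $z$.

The group $\tilde\Gamma$ acts on this torsor and commutes with $Z$, so it acts through a homomorphism $\tilde\Gamma\to Z$. Taking $z$ to be the last coordinate line shows that this homomorphism extends $\chi$. ∎

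## 5. From Artinian rings to all rings

**Theorem 5.** *A central extension $P$ of $G$ that splits over $T$ splits.*

Fix a splitting $\sigma$ over $T$. For Artinian local $C$, apply Lemma 4 to $R=C((t))$. It gives a unique splitting $\sigma_C:G(C)\to P(C)$ that agrees with $\sigma$ on the matrices $d_1(a)$.

Call a lift of $g\in G(A)$ **good** if it maps to $\sigma_C(g_C)$ under every homomorphism from $A$ to an Artinian local ring $C$. Products, inverses and base changes of good lifts are good.

The lift $\sigma(d_1(a))$ is good. Every commutator $[g,h]$ also has a good lift. Indeed, the commutator of local lifts of $g$ and $h$ does not depend on their choice. It therefore glues to a lift over $A$, which maps to $[\sigma_C(g_C),\sigma_C(h_C)]$. By (2),
$$\text{every element of }GE\big(A((t))\big)\text{ has a good lift.}\tag{4}$$

Call a ring **sub-Artinian** if it embeds in an Artinian ring. Over such a ring good lifts are unique, since an Artinian ring is a finite product of Artinian local rings and $P_g$ is flat. If $A$ is sub-Artinian, so are its localizations and the rings $A[s]/s^n$.

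The next lemma is the key step.

**Lemma 6.** *Let $A$ be sub-Artinian, and let $f\in GL_N(A[x])$ satisfy $f(0)=1$. Then $f(t^{-1})\in G(A)$ has a good lift.*

*Proof.* Put $\gamma=f(s/t)\in G(A[s])$ and $M=P_\gamma$. Tensor products in this proof are over $A[s]$.

Over $A[s]/s^n$, the matrix $\gamma$ is congruent to $1$ modulo a nilpotent ideal. By (4) it has a good lift in $M/s^nM$. By uniqueness these lifts are compatible, so they define an element
$$e\in\varprojlim M/s^nM=M\otimes A[[s]].$$

Let $C$ be any Artinian $A$-algebra. The image of $f$ lies in $GE(C[x])$. So by (4), $\gamma$ has a good lift $e_C\in M\otimes C[s]$ over $C[s]$. The images of $e$ and $e_C$ in $M\otimes C[[s]]$ agree, because both are good modulo every $s^n$.

Now choose $C$ containing $A$. Inside $C[[s]]$ we have
$$A[[s]]\cap C[s]=A[s].$$
Since $M$ is a direct summand of a finite free $A[s]$-module, it follows that $e\in M$.

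For every Artinian $A$-algebra $C$, the element $e$ therefore maps to $e_C$. Set $s=1$. The resulting element of $P_{f(t^{-1})}$ maps to $\sigma_C(f(t^{-1}))$ for every Artinian local $C$. In particular it is nonzero over every residue field. So it is a generator, and it is good. ∎

**Lemma 7.** *If $A$ is sub-Artinian, every $g\in G(A)$ has a good lift.*

*Proof.* First let $A$ be local, with maximal ideal $\mathfrak m$ and residue field $k$. The map $GE(A((t)))\to GE(k((t)))=G(k)$ is onto, since the generators lift. By (4), we may assume that $g$ maps to $1$ in $G(k)$.

Put $V_-=t^{-1}A[t^{-1}]^N$ and $W=A((t))^N/(V_-+gV_+)$. For large $n$ we have $t^nV_+\subset gV_+$, so $W$ is a quotient of the finite free module $A((t))^N/(V_-+t^nV_+)$. Each element of $W$ is represented by some $v\in V_+$. It is then also represented by $v-gv$, whose coefficients lie in $\mathfrak m$. Thus $W=\mathfrak mW$, and $W=0$ by Nakayama's lemma.

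Applying this to the standard basis vectors gives
$$gh=f(t^{-1}),\qquad h\in \mathrm{Mat}_N(A[[t]]),\quad f\in \mathrm{Mat}_N(A[x]),\quad f(0)=1.$$
Over $k$ this reads $h=f(t^{-1})$, so both $h$ and $f$ reduce to $1$. As $A[[t]]$ is local, $h\in GL_N(A[[t]])=GE(A[[t]])$.

Consequently $\det f(t^{-1})=1+\sum_{i>0}a_it^{-i}$ is a unit of $A((t))$, with all $a_i\in\mathfrak m$. For any prime $\mathfrak p$, the lowest nonzero coefficient of a unit of $(A/\mathfrak p)((t))$ is a unit of $A/\mathfrak p$. This forces all $a_i\in\mathfrak p$. So the $a_i$ are nilpotent and $f\in GL_N(A[x])$. By Lemma 6 and (4), $g=f(t^{-1})h^{-1}$ has a good lift.

In general, embed $A$ in an Artinian ring $C$, and let $e\in P_g\otimes_AC$ be the good lift of $g_C$. For each prime $\mathfrak p$ of $A$, the local case gives a good lift $e_{\mathfrak p}$ over $A_{\mathfrak p}$. It agrees with $e$ over the Artinian ring $C_{\mathfrak p}=C\otimes_AA_{\mathfrak p}$.

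So the class of $e$ in $(P_g\otimes_AC)/P_g$ vanishes at every prime, and $e\in P_g$. Its localizations are the $e_{\mathfrak p}$, so it is a generator. It is good because every map from $A$ to a local ring factors through some $A_{\mathfrak p}$. ∎

It remains to see that the universal loops are defined over sub-Artinian rings. For $n\ge0$ put
$$G_n(A)=\{g\in G(A):\ g,\,g^{-1}\in t^{-n}\mathrm{Mat}_N(A[[t]])\}.$$
This is an affine scheme, cut out by $hg=1$ in the affine space of pairs $g,h\in t^{-n}\mathrm{Mat}_N(A[[t]])$. We have $G=\bigcup_nG_n$.

**Lemma 8.** *For all $n$ and $r$, the ring $\mathcal O(G_n^{\,r})$ is sub-Artinian.*

*Proof.* In the same space of pairs, define $G_n'$ by the weaker condition $hg\in1+t\,\mathrm{Mat}_N(A[[t]])$. This imposes finitely many polynomial equations. So $\mathcal O((G_n')^r)$ is a polynomial ring, in countably many variables, over a Noetherian ring $\Lambda$.

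Since $g^{-1}=(hg)^{-1}h$, the projection $(g,h)\mapsto g$ maps $G_n'$ to $G_n$. It has the section $g\mapsto(g,g^{-1})$. Hence $\mathcal O(G_n^{\,r})$ embeds in $\Lambda[\mathbf x]=\Lambda[x_1,x_2,\dots]$, and it suffices to treat this ring.

Write $0=\bigcap\mathfrak q_i$ in $\Lambda$, with $\mathfrak q_i$ primary to $\mathfrak p_i$. Then $\Lambda$ embeds in the finite product of the Artinian local rings $(\Lambda/\mathfrak q_i)_{\mathfrak p_i}$. So we may assume that $\Lambda$ is Artinian local, with maximal ideal $\mathfrak m$.

Polynomials outside the prime $\mathfrak m[\mathbf x]$ act injectively on each $(\mathfrak m^j/\mathfrak m^{j+1})[\mathbf x]$, so they are not zero divisors. Inverting them embeds $\Lambda[\mathbf x]$ in a local ring whose maximal ideal is finitely generated and nilpotent. Such a ring is Artinian. ∎

*Proof of Theorem 5.* By Lemmas 7 and 8, the universal point of $G_n$ has a unique good lift. Pulling it back gives a functorial good lift $\tau(g)$ for every ring $A$ and every $g\in G_n(A)$. Uniqueness over $\mathcal O(G_n)$ shows that $\tau$ does not change when $n$ increases.

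For the universal pair $(g,g')$ over $\mathcal O(G_n^{\,2})$, both $\tau(g)\tau(g')$ and $\tau(gg')$ are good lifts of $gg'$. They are therefore equal, and $\tau$ is a splitting. ∎

*Proof of Theorem 2 for (W), and of Theorem 1.* By Proposition 3, $D^{\otimes2}$ satisfies (W). If $Q$ also satisfies (W), then $Q\otimes D^{\otimes-2}$ splits over $T$. By Theorem 5 it splits, so $Q\cong D^{\otimes2}$. Pulling back along the transition functions of $\mathcal E$ gives $[Q](\mathcal E)=2[\mathcal Det(\mathcal E)]$. ∎

## 6. Supplement: condition (A)

By the Whitney formula, the restriction of $Q^{\rm art}(C)$ to $T(C)$ is given by the cocycle $\omega$, functorially in $C$.

**The extension $D^{\otimes2}$ satisfies (A).** By Proposition 3, the difference of $Q^{\rm art}(C)$ and $D^{\otimes2}(C)$ splits functorially over $T(C)$. Restrict this splitting to the matrices $d_1(a)$, and extend it to $G(C)$ by Lemma 4. The result is functorial, because $G(C)$ is generated by the $d_1(a)$ and commutators.

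**Condition (A) implies (W).** Let $P$ be the difference of $Q|_T$ and the extension with cocycle $\omega$. By (A), it splits functorially on Artinian local rings. Its commutator map $T\times T\to\mathbb G_m$ is therefore trivial on those rings. By Lemma 8, applied in rank one with $r=2N$, it is trivial on all rings. So $P$ is commutative, and it suffices to split it over each of the three factors of $T$ given by §2.3.

- Over $t^{\mathbb Z^N}$, lift a basis of $\mathbb Z^N$ to $P(\mathbb C)$.
- Matrices with diagonal entries $1+\nu_1t^{-1}+\dots+\nu_rt^{-r}$ are defined over subalgebras generated by finitely many nilpotents. These subalgebras are Artinian local and form a directed system, so the given splitting applies.
- Over the factor $A\mapsto(A[[t]]^\times)^N$, the extension is a commutative affine group scheme over $\mathbb C$. Every nonzero representation of such a group contains a one-dimensional one [Wa, §§3.3, 9.4]. Apply this to the functions of weight one for the central $\mathbb G_m$. The resulting character is a retraction onto $\mathbb G_m$.

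So $P$ splits, which is (W). This completes the proof of Theorem 2. ∎
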